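\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\tM}{\widetilde M}
\newcommand{\val}{\operatorname v}
\title{Overconvergence and pairs of Frobenius lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine how the overconvergence of a $p$-adic representation of a local field of characteristic $p$ depends on the choice of a Frobenius lift.
Two lifts are either isogenous, and then have the same overconvergent representations, or they share only the representations with finite monodromy.
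It follows that an excellent lift for a unit-root $F$-crystal with infinite local monodromy on a curve is unique up to isogeny.
We also prove a $p$-adic analogue of Cobham's theorem: overconvergent linear equations for two essentially different Frobenius lifts force an overconvergent linear differential equation.
\end{abstract}

\maketitle

\section*{Introduction}

Once a lift of the Frobenius has been chosen, a $p$-adic representation of the fundamental group of an affine curve in characteristic $p$ is described by a Frobenius matrix \cite{katz}.
Dwork's analytic methods apply when this matrix is overconvergent.

If the associated connection is overconvergent too, Taylor's formula passes from one lift to any other, and the choice is harmless.
By the work of Crew \cite{crew} and Tsuzuki \cite{tsuzuki}, this happens exactly when the local monodromy is finite.

Many natural representations have infinite local monodromy, beginning with the unit root of the Legendre family of elliptic curves.
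Dwork found that its Frobenius is nevertheless overconvergent for a special lift, due to Deligne and Tate \cite{cycles}.
Such lifts are called excellent \cite{periods,wan}.
For a general lift one only knows logarithmic decay \cite{dworksperber}, and the lack of excellent lifts is a central obstacle that Wan had to get around to prove Dwork's conjecture \cite{wan}.

A distinguished lift appears in other places.
The Artin--Schreier--Witt towers of \cite{dwx} are overconvergent for $t\mapsto t^p$.
Galois representations of $\mathbb Q_p$ are overconvergent for $t\mapsto(1+t)^p-1$ along the cyclotomic tower \cite{cc}, and for $t\mapsto t^p$ along the Kummer tower \cite{gaoliu}.
For Lubin--Tate lifts, overconvergence is a genuine restriction \cite{fourquauxxie,bergermulti}.

Each of these results concerns one lift at a time, which leaves the problem of comparing them.
Which representations are overconvergent for two given lifts, and can a representation have two unrelated excellent lifts?
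We do not know of a printed conjecture, but to our knowledge this was open even for the pair $t^p$ and $(1+t)^p-1$.

We answer both questions in dimension one.
Say that two lifts are isogenous if a lift of a power of the Frobenius intertwines them.
Isogenous lifts have the same overconvergent representations.
We prove that a representation which is overconvergent for two lifts that are not isogenous has finite monodromy (theorem \ref{main}).
No relation between the two overconvergent bases is assumed.
Thus a single representation with infinite monodromy determines its excellent lift, if it has one, up to isogeny (corollary \ref{excellent}).

Our second result holds for all slopes.
Adamczewski and Bell extended Cobham's theorem by showing that a series satisfying Mahler equations in two independent bases is rational \cite{adamczewskibell}; see also \cite{schafkesinger}.
With overconvergent coefficients there are many common solutions, which come from overconvergent $F$-isocrystals.
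We show that there are no others (theorem \ref{cobham}).
In contrast with the classical setting, the two substitutions have the same degree and are not assumed to commute.

The idea of recovering a connection from substitutions close to the identity is found in \cite{bergerdiff,pulita}, where these substitutions act on the module.
Here they only exist after perfection, where there is no derivation.
We split off the fractional exponents, in the manner of \cite{cc}, and so turn relations over the perfection into differential equations of infinite order.
A division theorem, modelled on Garnier's \cite{garnier}, turns these into the vanishing of analytic functions on a disc.
Such a function has only finitely many zeros, all of them algebraic, and the two theorems come from these two facts.

\section{Frobenius lifts}

We fix a prime $p$, a finite extension $\Lambda$ of $\mathbb Q_p$ with uniformiser $\pi$ and residue field $\mathbb F_q$, and a perfect field $k\supset\mathbb F_q$.
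Put $\mathfrak o\coloneqq\cO_\Lambda\otimes_{W(\mathbb F_q)}W(k)$, and let $\sigma$ be its $\cO_\Lambda$-linear $q$-Frobenius.
The valuation is normalised by $\val(p)=1$.
We write $K\coloneqq k((t))$.

Let $\tO$ be the ring of series $x=\sum_{i\in\mathbb Z[1/p]}a_it^i$ with $a_i\in\mathfrak o$ which, modulo each power of $\pi$, are Laurent series in some $t^{1/p^m}$.
Let $\cO$ be the subring of series with integral exponents.
These are complete discrete valuation rings with uniformiser $\pi$, and with residue fields $K^{\mathrm{perf}}$ and $K$.
Their fraction fields are denoted by $\tE$ and $\cE$.
We have the derivation $\partial\coloneqq d/dt$ of $\cE$, and the automorphism $\Phi(x)\coloneqq\sum\sigma(a_i)t^{qi}$ of $\tE$.

For $\varepsilon\geqslant0$ and $x\in\tE$, put:
\[w_\varepsilon(x)\coloneqq\inf_i\,(\val(a_i)+\varepsilon i).\]
We call $x$ \emph{overconvergent} if $w_\varepsilon(x)>-\infty$ for some $\varepsilon>0$, and a dagger denotes the subring of overconvergent elements.
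Three elementary facts will be used freely.
\begin{itemize}
\item The function $w_\varepsilon$ is ultrametric, and $w_\varepsilon(xx')\geqslant w_\varepsilon(x)+w_\varepsilon(x')$.
\item The sets $\{w_\varepsilon\geqslant c\}$ are $\pi$-adically closed.
\item The function $\varepsilon\mapsto w_\varepsilon(x)$ is concave and $w_0=\val$. So $\liminf_{\varepsilon\to0}w_\varepsilon(x)\geqslant\val(x)$ when $x$ is overconvergent.
\end{itemize}
A geometric series then shows that $\cE^\dagger$ and $\tE^\dagger$ are fields.

For $y\in t+\pi\tO$, we have a morphism of $\mathfrak o$-algebras:
\[j_y\colon\cO\to\tO,\qquad j_y(f)\coloneqq\sum_{n\geqslant0}(y-t)^n\frac{\partial^nf}{n!}.\]
It is the only one which lifts $K\subset K^{\mathrm{perf}}$ and sends $t$ to $y$, because a derivation of $K$ killing $t$ is zero.

\begin{definition}
A \emph{point} is an element of $t+\pi\tO^\dagger$.
\end{definition}

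If $y$ is a point, then $w_\varepsilon(y)\geqslant\varepsilon$ for every small $\varepsilon$.
As $\partial^n/n!$ lowers $w_\varepsilon$ by at most $n\varepsilon$, we have:
\begin{equation}\label{bound}
w_\varepsilon(y)\geqslant\varepsilon\implies\forall f\in\cE,\ w_\varepsilon(j_y(f))\geqslant w_\varepsilon(f).
\end{equation}

\begin{lemma}\label{coordinates}
Let $y$ be a point and $S\coloneqq\mathbb Z[1/p]\cap[0,1)$.
Every $x\in\tE$ can be written uniquely as $\sum_{s\in S}j_y(\lambda_s(x))t^s$, with $\lambda_s(x)\in\cE$ tending to $0$.
For every small $\varepsilon$, depending only on $y$, we have:
\[\val(\lambda_s(x))\geqslant\val(x),\qquad w_\varepsilon(\lambda_s(x))\geqslant w_\varepsilon(x)-\varepsilon.\]
\end{lemma}

\begin{proof}
Grouping the exponents modulo $\mathbb Z$ gives $x=\sum_sx_st^s$ with $x_s\in\cE$.
The map $T(x)\coloneqq\sum_sj_y(x_s)t^s$ is congruent to the identity modulo $\pi$, and does not decrease $w_\varepsilon$ by \eqref{bound}.
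So it is bijective, and $T^{-1}=\sum_n(1-T)^n$ decreases neither $\val$ nor $w_\varepsilon$.
Take $\lambda_s(x)\coloneqq(T^{-1}x)_s$.
\end{proof}

By uniqueness, $\lambda_s(j_y(f)x)=f\lambda_s(x)$ and $\lambda_0(j_y(f))=f$.
In particular, $f$ is overconvergent if and only if $j_y(f)$ is.

\begin{definition}
A \emph{lift of the $q^n$-Frobenius} is a $\sigma^n$-semilinear ring endomorphism of $\cO$ which reduces to $x\mapsto x^{q^n}$ and sends $t$ into $\cO^\dagger$.
When $n=1$, we call it a \emph{Frobenius lift}.
\end{definition}

Such a map has the form $\Phi^n\circ j_y$ for a point $y$, so it preserves $\cO^\dagger$.
A Frobenius lift $\varphi$ acts on points by $\varphi*y\coloneqq\Phi^{-1}(j_y(\varphi(t)))$, and we have $j_y\circ\varphi=\Phi\circ j_{\varphi*y}$.
The next lemma is well known; compare \cite{monodromy}.

\begin{lemma}\label{fixedpoint}
There is a unique point $y_\varphi$ with $\varphi*y_\varphi=y_\varphi$, and the iterates of any point converge $\pi$-adically to it.
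\end{lemma}

\begin{proof}
As $\varphi(t)\in t^q+\pi\cO$, the map $y\mapsto\varphi*y$ is a contraction of $t+\pi\tO$.
It remains to see that its fixed point is overconvergent.
Choose $\varepsilon>0$ with $w_\varepsilon(\varphi(t))\geqslant q\varepsilon$.
Every $x\in\tO$ satisfies $w_\varepsilon(\Phi^{-1}x)\geqslant w_\varepsilon(x)/q$.
So by \eqref{bound} our map preserves the closed condition $w_\varepsilon(y)\geqslant\varepsilon$, which holds for $y=t$.
\end{proof}

\section{Isocrystals}

\begin{definition}
An \emph{$F$-isocrystal} is a finite dimensional $\cE$-vector space $M$ with a connection $\partial$ and a $\Phi$-semilinear map $\Phi$, such that $\Phi(M)$ spans $M$ and $\partial\Phi=qt^{q-1}\Phi\partial$.
\end{definition}

Let us recall the change of Frobenius \cite[17.2 and 17.3]{book}.
For $m\in M$, we have $\val(\partial^nm/n!)\geqslant-o(n)$ with respect to any lattice.
Every Frobenius lift $\varphi$ therefore acts on $M$ by:
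\[\varphi(m)\coloneqq\sum_{n\geqslant0}(\varphi(t)-t^q)^n\Phi\left(\frac{\partial^nm}{n!}\right).\]
This action satisfies $\partial\varphi=\partial(\varphi(t))\varphi\partial$.
A finite dimensional $\cE^\dagger$-subspace of $M$ which is stable under $\partial$ and under one Frobenius lift is stable under all of them \cite[proposition 17.3.1]{book}.

Put $\tM\coloneqq\tE\otimes_\cE M$, on which $\Phi$ is bijective.
For a point $y$, the series defining $j_y$ also gives a map $j_y\colon M\to\tM$, which induces an isomorphism $\tE\otimes_{j_y,\cE}M\cong\tM$.
Taylor's formula and the chain rule give, on $M$ as on $\cE$:
\begin{align}
j_{y'}(m)&=\sum_{n\geqslant0}\frac{(y'-y)^n}{n!}j_y(\partial^nm),\label{taylor}\\
j_y\circ\varphi&=\Phi\circ j_{\varphi*y}.\label{frobenius}
\end{align}
The maps of lemma \ref{coordinates} extend to continuous maps $\lambda_s\colon\tM\to M$ by the rule $\lambda_s(xj_y(m))\coloneqq\lambda_s(x)m$.

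In what follows, a \emph{$\dagger$-subspace} of $M$ is a finite dimensional $\cE^\dagger$-subspace $V$.
It is a \emph{model} if $\cE\otimes_{\cE^\dagger}V\to M$ is bijective.
We denote by $V(y)$ the $\tE^\dagger$-span of $j_y(V)$ in $\tM$.

\begin{lemma}\label{spans}
Let $V$ be a $\dagger$-subspace and $y$ a point.
\begin{enumerate}
\item We have $\dim V(y)=\dim V$, and $j_y(m)\in V(y)$ if and only if $m\in V$.
\item If $V$ is stable under a Frobenius lift $\varphi$, then $\Phi(V(\varphi*y))=V(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A relation $\sum_ac_aj_y(m_a)=0$ over $\tE^\dagger$ gives the relations $\sum_a\lambda_s(c_a)m_a=0$ over $\cE^\dagger$, whence (1).
In (2), the left hand side is contained in the right hand side by \eqref{frobenius}, and the dimensions agree.
\end{proof}

A \emph{representation} is a continuous finite dimensional $\Lambda$-linear representation $\rho$ of the absolute Galois group $G_K$.
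It has \emph{finite monodromy} if the inertia group has finite image.
Its $F$-isocrystal is $M(\rho)\coloneqq(\rho\otimes_\Lambda\widehat{\cE^{\mathrm{ur}}})^{G_K}$.
For each lift $\varphi$, this functor identifies representations with the $\varphi$-modules over $\cE$ having a lattice on which the matrix of $\varphi$ is invertible \cite{fontaine,tsuzuki}.

\begin{definition}
A representation $\rho$ is \emph{$\varphi$-overconvergent} if $M(\rho)$ has a model stable under $\varphi$.
\end{definition}

Nothing is asked of the connection here.
When the connection is included, the situation is understood.

\begin{theorem}[Tsuzuki {\cite[theorem 4.2.6]{tsuzuki}}]\label{finite}
Let $\varphi$ be a Frobenius lift.
A representation $\rho$ has finite monodromy if and only if $M(\rho)$ has a model stable under both $\varphi$ and $\partial$.
\end{theorem}

\begin{example}\label{unipotent}
For any lift $\varphi$, the matrix $\left(\begin{smallmatrix}1&t^{-1}\\0&1\end{smallmatrix}\right)$ defines a $\varphi$-overconvergent representation.
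It is given by an additive character $G_K\to\cO_\Lambda$, whose reduction cuts out the totally ramified extension $x^q-x=t^{-1}$.
As $\cO_\Lambda$ is torsion free, the monodromy is infinite.
\end{example}

Over the perfection, the choice of the lift disappears.
The argument is a standard one in the theory of $(\varphi,\Gamma)$-modules \cite{cc}.

\begin{lemma}\label{perfection}
For $i\in\{1,2\}$, let $V_i$ be a model of $M(\rho)$ stable under a Frobenius lift $\varphi_i$.
Then $V_1(y_{\varphi_1})=V_2(y_{\varphi_2})$.
\end{lemma}

\begin{proof}
Being dense, $V_i$ contains a basis of any lattice.
So it has a basis in which the matrix of $\varphi_i$ lies in $\operatorname{GL}_r(\cO^\dagger)$.
Its image under $j_{y_{\varphi_i}}$ is a basis of $\tM$ in which $\Phi$ has a matrix $B_i\in\operatorname{GL}_r(\tO^\dagger)$.
The change of basis $U$ satisfies $\Phi(U)=B_1^{-1}UB_2$, and we must show that it is overconvergent.
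We may scale $U$ by a power of $\pi$ so that its entries lie in $\tO$.

Define $w_{\varepsilon}^{(n)}$ on $\tO$ like $w_\varepsilon$, but using only the coefficients of valuation at most $n$.
It never equals $-\infty$, and it satisfies the same inequalities for sums and products.
We extend it to matrices by taking the minimum over the entries.
Choose $\varepsilon>0$ and $c$ with $w_\varepsilon(B_1^{-1})+w_\varepsilon(B_2)\geqslant-c$.
Then:
\[qw_\varepsilon^{(n)}(U)\geqslant w_\varepsilon^{(n)}(\Phi(U))\geqslant w_\varepsilon^{(n)}(U)-c.\]
This holds for every $n$, so $w_\varepsilon(U)\geqslant-c/(q-1)$.
\end{proof}

\section{Pairs of lifts}\label{pairs}

From now on, $\varphi_1$ and $\varphi_2$ are two Frobenius lifts, with fixed points $y_1$ and $y_2$.
We put:
\[z_0\coloneqq y_2,\qquad z_{n+1}\coloneqq\varphi_1*z_n,\qquad L_n\coloneqq\Phi^{-n}(j_{y_2}(\cE)).\]
The points $z_n$ converge to $y_1$, and \eqref{frobenius} gives:
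\begin{equation}\label{iterates}
\Phi^n\circ j_{z_n}=j_{y_2}\circ\varphi_1^n.
\end{equation}
The $L_n$ form an increasing sequence of complete subfields of $\tE$, with uniformiser $\pi$ and residue fields $K^{1/q^n}$.
By \eqref{iterates}, $L_n$ contains $j_{z_n}(\cE)$.

\begin{lemma}\label{level}
Let $M$ be an $F$-isocrystal and $u\coloneqq\Phi^{-n}(y_2)\in L_n\cap\tO^\dagger$.
For every $m\in M$, there are $m_a\in M$ such that $j_{y_2}(m)=\sum_{0\leqslant a<q^n}u^aj_{z_n}(m_a)$.
\end{lemma}

\begin{proof}
The $u^a$ form a basis of $L_n$ over $j_{z_n}(\cE)$, since their reductions form a basis of the residue extension.
The $L_n$-span of $j_{z_n}(M)$ is finite dimensional, hence closed.
As $y_2-z_n\in L_n$, it contains $j_{y_2}(m)$ by \eqref{taylor}.
\end{proof}

\begin{definition}
The lifts $\varphi_1$ and $\varphi_2$ are \emph{isogenous} if $\theta\circ\varphi_1=\varphi_2\circ\theta$ for some $n\geqslant0$ and some lift $\theta$ of the $q^n$-Frobenius.
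\end{definition}

\begin{proposition}\label{isogeny}
The following conditions are equivalent, and are symmetric in $\varphi_1$ and $\varphi_2$:
\begin{enumerate}
\item the lifts are isogenous;
\item $y_1\in L_n$ for some $n$;
\item $y_1$ is algebraic over $j_{y_2}(\cE)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $\theta$, the map $\Phi^{-n}j_{y_2}\theta$ has the form $j_y$ and intertwines $\varphi_1$ with $\Phi$.
So $y=y_1$, and (2) holds.
If (2) holds, then $j_{y_1}(\cE)\subset L_n$ by \eqref{taylor}, and $\theta\coloneqq j_{y_2}^{-1}\Phi^nj_{y_1}$ satisfies $\theta\varphi_1=\varphi_2\theta$.
It is a lift of the $q^n$-Frobenius, because $j_{y_2}(\theta(t))=\Phi^n(y_1)$ is overconvergent.

The field $\bigcup_nL_n$ is algebraic over $L_0$.
It is henselian of characteristic $0$, so it is algebraically closed in its completion, which is $\tE$.
Hence (2) and (3) are equivalent.

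Finally, under (2) the field $L_n$ is finite over $j_{y_1}(\cE)$ and contains $y_2$, which gives (3) with the roles exchanged.
\end{proof}

\begin{example}\label{toric}
Suppose that $\varphi_2(t)=t^q$, and that $\varphi_1(u)=u^q$ for some $u\in\cO^\times$ whose reduction is not a monomial.
Then the lifts are not isogenous.
Otherwise $g\coloneqq\theta(u)$ would satisfy $\Phi(g)=g^q$.
Then $t\partial(g)/g$ would be fixed by $\Phi$, hence constant, and $g$ would be a monomial.
This applies to $\varphi_1(t)=(1+t)^q-1$.
\end{example}

Our second theorem excludes far fewer pairs.

\begin{definition}
The lifts \emph{coalesce} if $\varphi_1^{n+1}=\varphi_2\circ\varphi_1^n$ for some $n\geqslant0$.
\end{definition}

For instance, $t\mapsto t^2$ and $t\mapsto-t^2$ coalesce when $q=2$.

\begin{lemma}\label{coalesce}
The lifts coalesce if and only if the sequence $(z_n)$ takes finitely many values.
If $\Lambda=\mathbb Q_p$ with $p$ odd, this happens only for $\varphi_1=\varphi_2$.
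\end{lemma}

\begin{proof}
By \eqref{iterates}, $\varphi_1^{n+1}=\varphi_2\varphi_1^n$ is equivalent to $z_{n+1}=z_n$.
The first claim follows, since $(z_n)$ converges.

For the second, it suffices to see that $y\mapsto\varphi_1*y$ is injective.
Put $g\coloneqq\varphi_1(t)$.
We have $\val(\partial g)=1$, because $t^{p-1}$ is not a derivative in $K$.
For $y'\neq y$, formula \eqref{taylor} gives $(j_{y'}(g)-j_y(g))/(y'-y)\equiv j_y(\partial g)\pmod{p^2}$, and this is not zero.
\end{proof}

\section{Overconvergent differential operators}

For a formal sum $P=\sum_{n\geqslant0}a_n\partial^n$ with $a_n\in\cE^\dagger$, we put:
\[w_{\varepsilon,\delta}(P)\coloneqq\inf_n\,(w_\varepsilon(a_n)-\delta n),\qquad\val(P)\coloneqq w_{0,0}(P).\]

\begin{definition}
We denote by $\cD$ the set of those $P$ for which $w_{0,\delta}(P)>-\infty$ and $w_{\varepsilon,\delta}(P)>-\infty$ for some $\varepsilon,\delta>0$.
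\end{definition}

The function $w_{\varepsilon,\delta}(P)$ is concave in $\varepsilon$, so the condition persists when $\varepsilon$ and $\delta$ decrease.
The Leibniz rule makes $\cD$ a ring, and for $0\leqslant\varepsilon\leqslant\delta$ we have:
\[w_{\varepsilon,\delta}(PQ)\geqslant w_{\varepsilon,\delta}(P)+w_{\varepsilon,\delta}(Q).\]
The operators $\partial^n$ are uniformly bounded on an $F$-isocrystal, which is therefore a left $\cD$-module.

For $P\neq0$, let $d(P)$ be the largest $n$ with $\val(a_n)=\val(P)$.
We call $P$ \emph{normalised} if $a_{d(P)}=1$.
The following is an overconvergent form of the division theorem of \cite{garnier}.

\begin{lemma}\label{division}
Let $P\in\cD$ be normalised and $d\coloneqq d(P)$.
Every $Q\in\cD$ can be written uniquely as $Q'P+R$, with $Q'\in\cD$ and $R$ of finite order less than $d$.
Moreover, $\val(Q')\geqslant\val(Q)$ and $\val(R)\geqslant\val(Q)$.
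\end{lemma}

\begin{proof}
Write $P=\partial^d+P'$.
The coefficients of $P'$ satisfy $\val(a_n)\geqslant0$ for $n<d$, and $\val(a_n)\geqslant\delta_1n$ for $n>d$ and some $\delta_1>0$.
So $w_{0,\delta}(P')>-\delta d$ for every small $\delta>0$.
For such a $\delta$, concavity gives $w_{\varepsilon,\delta}(P')>-\delta d$ for every small $\varepsilon$.
We take $\delta$, and then $0<\varepsilon\leqslant\delta$, small enough to work for $Q$ as well.

Put $Q_0\coloneqq Q$.
Write $Q_l=S_l\partial^d+R_l$ with $R_l$ of order less than $d$, and put $Q_{l+1}\coloneqq-S_lP'$.
Each step increases $w_{0,\delta}$ and $w_{\varepsilon,\delta}$ by at least a fixed positive amount, and does not decrease $\val$.
So $Q'\coloneqq\sum_lS_l$ and $R\coloneqq\sum_lR_l$ lie in $\cD$ and have the required properties.

For uniqueness, suppose that $Q'P$ has order less than $d$, with $Q'\neq0$.
Scale so that $\val(Q')=0$.
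Reducing modulo $\pi$ contradicts the additivity of orders in $K[\partial]$.
\end{proof}

\begin{definition}
Let $N$ be a left $\cD$-module.
An $\cE^\dagger$-linear form $\mu\colon N\to\cE^\dagger$ is \emph{bounded} if, for every $m\in N$, there is $c$ such that $\val(\mu(Pm))\geqslant\val(P)-c$ for all $P\in\cD$.
\end{definition}

A bounded form satisfies $\mu(\sum_na_n\partial^nm)=\sum_na_n\mu(\partial^nm)$.
When $N$ lies in an $F$-isocrystal $M$, it need not be continuous for the topology of $M$.
This matters, since we shall use such forms to cut out models, which are dense in $M$.

\begin{proposition}\label{separation}
Let $N$ be a finitely generated left $\cD$-module.
Every linear form on a finite dimensional $\cE^\dagger$-subspace of $N$ extends to a bounded form on $N$.
\end{proposition}

\begin{proof}
Bounded forms make up a vector space, so it is enough to show that they separate the elements of $N$.

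Write $N=\cD^r/\mathcal R$.
Let $I_i$ be the left ideal formed by the $i$-th components of those elements of $\mathcal R$ whose later components vanish.
If $I_i\neq0$, choose a normalised $P_i\in I_i$ with $d(P_i)$ minimal, and an element $\xi_i\in\mathcal R$ whose last nonzero component is $P_i$, in position $i$.
By minimality, $I_i$ contains no nonzero operator of order less than $d(P_i)$.

Given $x\in\cD^r$, go through $i=r,\ldots,1$.
Whenever $I_i\neq0$, divide the $i$-th component by $P_i$ and subtract the corresponding left multiple of $\xi_i$.
By lemma \ref{division}, the outcome $\nu(x)$ is $\cE^\dagger$-linear in $x$, is congruent to $x$ modulo $\mathcal R$, and satisfies $\val(\nu(x))\geqslant\val(x)-c$ for a constant $c$.

If $x\in\mathcal R$ and $\nu(x)\neq0$, the last nonzero component of $\nu(x)$ would be an element of some $I_i$ of order less than $d(P_i)$.
So $\ker\nu=\mathcal R$.
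The coefficients of the components of $\nu$ are thus bounded forms which separate the elements of $N$.
\end{proof}

\section{Working with Taylor series}

In this section, we fix an $F$-isocrystal $M$, a finitely generated $\cD$-submodule $N\subset M$ and a point $y$.
For a bounded form $\mu$ on $N$ and $m\in N$, put:
\[f_{\mu,m}(X)\coloneqq\sum_{n\geqslant0}\mu(\partial^nm)\frac{X^n}{n!}.\]
This series converges on the closed disc $\val(X)\geqslant2$.
We evaluate it at elements of $\tE$ after applying $j_y$ to its coefficients.

Recall that a nonzero series converging on this disc, with coefficients in a complete subfield $L\subset\tE$, has finitely many zeros there, and that they are algebraic over $L$.
This is the Weierstrass preparation theorem.

\begin{proposition}\label{transfer}
Let $c_a\in\tE^\dagger$, $m_a\in N$ and $\eta_a\in p^2\tO^\dagger$ be finitely many elements.
For every bounded form $\mu$ on $N$, we have:
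\[\sum_ac_aj_{y+\eta_a}(m_a)=0\implies\sum_ac_af_{\mu,m_a}(\eta_a)=0.\]
\end{proposition}

\begin{proof}
For $s\in S$, put:
\[P_{a,s}\coloneqq\sum_{n\geqslant0}\lambda_s\left(\frac{c_a\eta_a^n}{n!}\right)\partial^n.\]
We have $\val(n!)\leqslant n$, and $w_\varepsilon(\eta_a)\geqslant3/2$ for every small $\varepsilon\geqslant0$.
So lemma \ref{coordinates} shows that $P_{a,s}\in\cD$, with $\delta=1/2$.

Expand the hypothesis by \eqref{taylor} and apply $\lambda_s$.
We get $\sum_aP_{a,s}m_a=0$, which is a relation in $N$.
Applying $\mu$ yields:
\[0=\sum_a\sum_{n\geqslant0}\lambda_s\left(\frac{c_a\eta_a^n}{n!}\right)\mu(\partial^nm_a)=\lambda_s\left(\sum_ac_af_{\mu,m_a}(\eta_a)\right).\]
As this holds for every $s$, the conclusion follows.
\end{proof}

We also need an algebraic lemma.
In a vector space with a connection, of any dimension, an element is \emph{$\partial$-finite} if its derivatives span a finite dimensional space.
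We write $\tau(m)\coloneqq\sum_n\partial^n(m)X^n/n!$.

\begin{lemma}\label{wronskian}
Let $\mathcal N$ be an $\cE$-vector space with a connection, and let $m_1,\ldots,m_r\in\mathcal N$ be linearly independent.
Let $c_1,\ldots,c_r\in\cE[[X]]$ be not all zero.
Assume that the coefficients of $\sum_ac_a\tau(m_a)$ lie in a finite dimensional subspace $W$.
Then some nonzero $\cE$-linear combination of the $m_a$ is $\partial$-finite.
\end{lemma}

\begin{proof}
The derivation $D\coloneqq\partial-d/dX$ kills the image of $\tau$.
Every element of $\cE((X))$ has a unique expansion $\sum_i\tau(b_i)X^i$ with $b_i\in\cE$.
Hence the field of constants of $D$ in $\cE((X))$ is $\tau(\cE)$.

Expanding the $c_a$ in this way, our series becomes $\sum_i\tau(n_i)X^i$, where the $n_i$ are linear combinations of the $m_a$ and are not all zero.
Let $u_1,\ldots,u_e$ be a basis of the span of the $n_i$, and write $n_i=\sum_lb_{i,l}u_l$.
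The series is then $\sum_lg_l\tau(u_l)$, where $g_l\coloneqq\sum_i\tau(b_{i,l})X^i$.

A linear relation between the $g_l$ over $\tau(\cE)$ gives a linear form killing every $n_i$, so it is trivial.
Therefore the Wronskian $\Delta\coloneqq\det(D^hg_l)_{0\leqslant h<e,\,1\leqslant l\leqslant e}$ is not zero.

Let $W'$ be the finite dimensional space spanned by the $\partial^hW$ for $h<e$.
Applying $D^h$ gives $\sum_lD^h(g_l)\tau(u_l)\in W'[[X]]$ for $h<e$.
By Cramer's rule, $\Delta\tau(u_1)\in W'[[X]]$.
As $(\mathcal N/W')[[X]]$ is torsion free over $\cE[[X]]$, every derivative of $u_1$ lies in $W'$.
\end{proof}

\section{The rigidity theorems}

We keep the notation of section \ref{pairs}.

\begin{theorem}\label{main}
Let $\varphi_1$ and $\varphi_2$ be Frobenius lifts, and let $\rho$ be a representation.
\begin{enumerate}
\item If the lifts are isogenous, then $\rho$ is $\varphi_1$-overconvergent if and only if it is $\varphi_2$-overconvergent.
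\item If they are not, then $\rho$ is overconvergent for both lifts if and only if it has finite monodromy.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M\coloneqq M(\rho)$, of dimension $r$.

Assume first that $y_1\in L_n$.
By \eqref{taylor}, $j_{y_1}(M)$ lies in the $L_n$-span of $j_{y_2}(M)$, so $\Phi^nj_{y_1}(M)\subset j_{y_2}(M)$.
Let $e$ be a basis of $M$ in which $\varphi_1$ has an overconvergent matrix $A$.
Then $\Phi^nj_{y_1}(e)=j_{y_2}(e')$ for a basis $e'$ of $M$.
The matrix $A'$ of $\varphi_2$ in this basis satisfies $j_{y_2}(A')=\Phi^nj_{y_1}(A)$, so it is overconvergent.
With proposition \ref{isogeny}, this proves (1).

Assume now that the lifts are not isogenous, and let $V_i$ be a model stable under $\varphi_i$.
By theorem \ref{finite}, it suffices to show that $V_1$ is stable under $\partial$.

Choose $n$ such that $y\coloneqq z_n$ and $\eta\coloneqq y_1-y$ satisfy $\val(\eta)\geqslant2$.
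By proposition \ref{isogeny}, $\eta$ is transcendental over $L_n$.
Let $m_1,\ldots,m_r$ be a basis of $V_2$, and use lemma \ref{level} to write $j_{y_2}(m_b)=\sum_au^aj_y(m_{b,a})$.
Let $N\subset M$ be the $\cD$-module generated by $V_1$ and the $m_{b,a}$.
For a bounded form $\mu$ on $N$, put:
\[\xi_b(\mu)\coloneqq\sum_au^aj_y(\mu(m_{b,a}))\in L_n.\]

Let $m\in V_1$.
By lemma \ref{perfection}, we have $j_{y_1}(m)=\sum_bc_bj_{y_2}(m_b)$ with $c_b\in\tE^\dagger$.
Proposition \ref{transfer} then gives, for every bounded form $\mu$:
\begin{equation}\label{key}
f_{\mu,m}(\eta)=\sum_{b=1}^rc_b\xi_b(\mu).
\end{equation}

Suppose that $V_1+\partial V_1$ has dimension greater than $r$.
By proposition \ref{separation}, there are bounded forms $\mu_0,\ldots,\mu_r$ whose restrictions to this space are linearly independent.
Choose $\alpha_0,\ldots,\alpha_r\in L_n$, not all zero, such that $\sum_l\alpha_l\xi_b(\mu_l)=0$ for each of the $r$ indices $b$.

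For every $m\in V_1$, the series $\sum_l\alpha_lj_y(f_{\mu_l,m})$ has coefficients in $L_n$, and it vanishes at $\eta$ by \eqref{key}.
As $\eta$ is transcendental, this series is zero.
Its first two coefficients are:
\[\sum_l\alpha_lj_y(\mu_l(m))=0,\qquad\sum_l\alpha_lj_y(\mu_l(\partial m))=0.\]
Linear independence is preserved by extension of scalars, so this contradicts the choice of the $\mu_l$.
\end{proof}

By example \ref{unipotent}, the class of $\varphi$-overconvergent representations is therefore a complete invariant of the isogeny class of $\varphi$.
By example \ref{toric}, a representation is overconvergent for both $t\mapsto t^q$ and $t\mapsto(1+t)^q-1$ exactly when its monodromy is finite.

For $\mathbb Z_p$-towers, the theorem takes an elementary form.
Given a uniformiser $u$ of $K$, say that a character $G_K\to\mathbb Z_p$ is \emph{overconvergent in $u$} if it is the Artin--Schreier--Witt character of a Witt vector $\sum_{i\geqslant0}c_i[u]^{-i}$, with $c_i\in W(k)$ and $\liminf\val(c_i)/i>0$.

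\begin{corollary}
If a ramified character $G_K\to\mathbb Z_p$ is overconvergent in both $t$ and $u$, then $u\in k^\times t$.
\end{corollary}

\begin{proof}
Take $\Lambda=\mathbb Q_p$ and lift $u$ to $\tilde u\in tW(k)[[t]]$.
Define $\varphi_1(\tilde u)\coloneqq\tilde u^p$ and $\varphi_2(t)\coloneqq t^p$.
In $\tO=W(K^{\mathrm{perf}})$ we have $j_{y_1}(\tilde u)=[u]$, and the series $\sum c_i\tilde u^{-i}$ lies in $\cO^\dagger$.
So the unipotent representation attached to the character is $\varphi_1$-overconvergent, and likewise for $\varphi_2$.
Its monodromy is infinite, so the lifts are isogenous.
By example \ref{toric}, $u$ is a monomial.
\end{proof}

We turn to curves.
Assume that $k$ is algebraically closed, and let $C=\operatorname{Spec}(\overline R)$ be a smooth connected affine curve.
Let $R^\dagger$ be a smooth weakly complete lift of $\overline R$ over $\mathfrak o$, with completion $\widehat R$.
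A $\sigma$-semilinear lift $\varphi$ of the $q$-Frobenius to $R^\dagger$ is \emph{excellent} for a representation of $\pi_1(C)$ if the associated $\varphi$-module over $\widehat R[1/p]$ descends to $R^\dagger[1/p]$.

\begin{corollary}\label{excellent}
Let $\varphi_1$ and $\varphi_2$ be excellent for a $\Lambda$-linear representation of $\pi_1(C)$ which has infinite monodromy at some point at infinity.
Then $\theta\circ\varphi_1=\varphi_2\circ\theta$ for an endomorphism $\theta$ of $\widehat R$ lifting a power of the Frobenius.
\end{corollary}

\begin{proof}
Expansion at that point embeds $R^\dagger$ in $\cO^\dagger$, and the $\varphi_i$ extend to Frobenius lifts \cite{crewfiniteness,tsuzuki}.
Theorem \ref{main} provides a lift $\theta=j_{y_2}^{-1}\Phi^nj_{y_1}$ on $\cO$, and we check that it preserves $\widehat R$.

Put $\widetilde R\coloneqq\mathfrak o\otimes_{W(k)}W(\overline R^{\mathrm{perf}})\subset\tO$.
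By smoothness, there is an $\mathfrak o$-linear lift $j\colon\widehat R\to\widetilde R$ of the inclusion.
On $\widehat R$, the maps $\Phi^{-l}j\varphi_i^l$ are congruent to $j_{y_i}$ modulo $\pi^{l+1}$, so $j_{y_i}(\widehat R)\subset\widetilde R$.

We have $\overline R^{\mathrm{perf}}\cap K=\overline R$, because $\overline R$ is normal and $K$ is separable over its fraction field.
Successive approximation gives $\widetilde R\cap j_{y_2}(\cO)=j_{y_2}(\widehat R)$.
This intersection contains $j_{y_2}\theta(\widehat R)=\Phi^nj_{y_1}(\widehat R)$.
\end{proof}

For odd $p$, the unit root of the Legendre family has infinite monodromy at the supersingular points \cite{igusa}.
Hence the lift of Deligne and Tate is its only excellent lift, up to isogeny.

We now allow arbitrary slopes.
An element $m$ of an $F$-isocrystal is called \emph{$\varphi$-finite}, respectively \emph{$\partial$-finite}, if the $\varphi^n(m)$, respectively the $\partial^nm$, span a finite dimensional space over $\cE^\dagger$.
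For $M=\cE$, this says that the function $m$ satisfies a linear Frobenius equation, respectively a linear differential equation, with overconvergent coefficients.

\begin{theorem}\label{cobham}
Let $M$ be an $F$-isocrystal, and assume that $\varphi_1$ and $\varphi_2$ do not coalesce.
\begin{enumerate}
\item Every $\dagger$-subspace of $M$ stable under $\varphi_1$ and $\varphi_2$ is stable under $\partial$.
\item An element of $M$ is both $\varphi_1$-finite and $\varphi_2$-finite if and only if it lies in a $\dagger$-subspace stable under $\partial$ and under every Frobenius lift.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $n_0$ such that $y\coloneqq z_{n_0}$ and $\eta_n\coloneqq z_n-y$ satisfy $\val(\eta_n)\geqslant2$ for all $n\geqslant n_0$.
By lemma \ref{coalesce}, these $\eta_n$ take infinitely many values.

Let $V$ be stable under both lifts.
Lemma \ref{spans} gives $V(z_n)=\Phi^{-n}(V(y_2))=V(y_2)$ for all $n$, so $V(y+\eta_n)=V(y)$.
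Let $m\in V$, and let $\mu$ be a bounded form on $\cD V$ vanishing on $V$.
By proposition \ref{transfer}, $f_{\mu,m}$ vanishes at every $\eta_n$, so it is zero.
Thus $\mu(\partial m)=0$, and proposition \ref{separation} gives $\partial m\in V$.
This proves (1).

In (2), only the direct implication needs a proof.
Let $V_i$ be the $\dagger$-subspace spanned by the $\varphi_i^n(m)$.
Let $V_0\subset V_1$ be the subspace of $\partial$-finite elements, and let $H$ be the $\dagger$-subspace spanned by all their derivatives.
The relation between $\partial$ and $\varphi_1$ shows that $V_0$ and $H$ are stable under $\varphi_1$.
So $H$ is stable under $\partial$ and under every lift, and we must show that $m\in V_0$.

Suppose that it is not, and let $m_1,\ldots,m_r$ be a basis of a complement of $V_0$ in $V_1$.
Put $x_n\coloneqq\Phi^{-n}(j_{y_2}(m))$.
Lemma \ref{spans} gives:
\[x_n\in V_1(z_n),\qquad x_n\notin V_0(z_n),\qquad x_n\in V_2(y_2).\]
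By lemma \ref{level}, there is a $\dagger$-subspace $W\supset H$ such that $V_2(y_2)\subset W(y)$.
So for each $n\geqslant n_0$ there are $c_{n,1},\ldots,c_{n,r}\in\tE^\dagger$, not all zero, with:
\[\sum_ac_{n,a}j_{y+\eta_n}(m_a)\in V_0(y+\eta_n)+W(y).\]

Let $\mu$ range over the bounded forms on $N\coloneqq\cD V_1+\cD W$ which vanish on $W$.
These forms kill every derivative of an element of $V_0$.
Proposition \ref{transfer} thus gives $\sum_ac_{n,a}f_{\mu,m_a}(\eta_n)=0$ for all $\mu$ and all $n\geqslant n_0$.
Every $r\times r$ minor of the matrix $(f_{\mu,m_a})_{\mu,a}$ has infinitely many zeros, so it vanishes.
Hence there are $c_1,\ldots,c_r\in\cE[[X]]$, not all zero, such that $\sum_ac_af_{\mu,m_a}=0$ for all $\mu$.

Let $N_0$ be the $\cE^\dagger[\partial]$-module generated by $V_1$ and $W$, and put $\mathcal N\coloneqq\cE\otimes_{\cE^\dagger}N_0$.
By proposition \ref{separation}, the common kernel of our forms is $W$.
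So the coefficients of $\sum_ac_a\tau(m_a)\in\mathcal N[[X]]$ lie in $\cE\otimes W$.
By lemma \ref{wronskian}, a nonzero element of $\bigoplus_a\cE\otimes m_a$ is torsion over $\cE[\partial]$.

Let $T$ be the torsion submodule of $N_0$.
As $\cE^\dagger[\partial]$ is a left and right principal ideal domain, $N_0/T$ is free, so the torsion submodule of $\mathcal N$ is $\cE\otimes T$.
It follows that $T$ meets $\bigoplus_a\cE^\dagger m_a$ nontrivially.
This is absurd, because $T\cap V_1=V_0$.
\end{proof}

In particular, if two lifts that do not coalesce have overconvergent matrices in the same basis of an $F$-isocrystal, then so does the connection.
When $\Lambda=\mathbb Q_p$ and $p$ is odd, any two distinct lifts will do.

The hypothesis in theorem \ref{cobham}(1) cannot be weakened.
If the lifts coalesce, then $z_n=y_1$ for some $n$.
For a $\varphi_1$-stable $\dagger$-subspace $V$, lemma \ref{spans} then shows that $V(y_2)=V(y_1)$ is stable under $\Phi$, and hence that $V$ is stable under $\varphi_2$.
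But the model of example \ref{unipotent} is not stable under $\partial$.

Theorem \ref{main} allows unrelated bases but only treats the slope zero, since lemma \ref{perfection} relies on it.
Theorem \ref{cobham} allows all slopes but needs a common element.
We do not know whether they have a common generalisation.

\begin{question}
Let $M$ be an $F$-isocrystal with a model stable under $\varphi_1$ and another model stable under $\varphi_2$, where the lifts are not isogenous.
Does $M$ have a model stable under both $\varphi_1$ and $\partial$?
\end{question}

\end{document}
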